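\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\co}{\colon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}

\begin{document}
\title{A short proof that NET maps have presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Floyd, Parry and Pilgrim proved that every nearly Euclidean Thurston
(NET) map can be described, up to equivalence, by an integer matrix, a
translation vector and four disjoint straight arcs. We give a short proof
which takes place on one fixed square pillowcase. The arcs come from a
matching of least total length, and once chosen they are never moved.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Nearly Euclidean Thurston maps were defined by Cannon, Floyd, Parry and
Pilgrim in \cite{cfpp}. Throughout, homeomorphisms and branched coverings
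of surfaces preserve orientation. A branched covering $f\co S^2\to S^2$
of degree at least 2 is a \emph{NET map} if its local degrees are at most
2 and the forward orbits of its critical values make up a set $P_f$ of
exactly four points, the \emph{postcritical set}. Two such maps $f$, $f'$
are \emph{Thurston equivalent} if $\theta_0\circ f=f'\circ\theta_1$ for
homeomorphisms $\theta_0,\theta_1\co(S^2,P_f)\to(S^2,P_{f'})$ which are
isotopic rel $P_f$.

A NET map presentation diagram records two integer vectors $\lambda_1$,
$\lambda_2$, a translation term and four disjoint ``green'' arcs. The
definition is recalled in \S\ref{sec:diagrams}. The purpose of this paper
is to give a simpler proof of the main result of \cite{fpp1}, together
with the refinement obtained in \S8 of that paper.

\begin{thm}[Floyd--Parry--Pilgrim]\label{thm:main}
Each Thurston equivalence class of NET maps contains the map defined by
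some NET map presentation diagram. The diagram can be chosen so that
\[
\lambda_1\in m\bbZ^2,\qquad \lambda_2\in n\bbZ^2,\qquad
\det[\lambda_1,\lambda_2]=mn
\]
for integers $m\ge2$ and $n\ge1$ with $n\mid m$.
\end{thm}

The later papers \cite{fpp2,fpp3} quote this theorem from \cite{fpp1},
whose proof is the only earlier one known to us. That proof starts from
the lifts to tori constructed in \cite{cfpp}. It first presents Euclidean
NET maps, and then builds preliminary presentations, with arbitrary arcs,
of general ones. Next it selects line segments by a recipe with several
cases, leaving their disjointness to the reader. Finally it corrects the
resulting diagram by means of two theorems on twisting diagrams.

We keep the guiding idea of \cite{fpp1}, that an unwanted mapping class
can be absorbed into the affine part of the map. The argument becomes
shorter for two reasons.

First, we work on the standard square pillowcase and draw the diagram
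only at the very end. Absorbing a mapping class is then just composing
two affine maps, which does not disturb the arcs. We therefore need no
separate Euclidean case, no preliminary presentations and no twisting
theorems. (The map of a given diagram is written on this pillowcase in
\cite[\S3]{fpp1} and \cite[\S1]{fpp3}. Here such coordinates are used to
find the diagram.)

Second, the case analysis is replaced by the triangle inequality. We fold
the pillowcase onto a square and match the vertices to the postcritical
points with least total length. Removing crossings by minimizing length
is a folklore device for points in general position; see \cite{putnam}
and \cite{bm}. Our points may be collinear, and may even coincide after
folding. The device still works because each segment begins at an extreme
point of the square.

No result about NET maps is assumed. We use covering space theory
\cite[\S1.3]{hatcher}, the elementary divisor theorem for subgroups of
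$\bbZ^2$, and the classical fact that half twists generate the mapping
class group of a marked sphere.
\medskip

{\bf Outline.} \S\ref{sec:pillow} fixes notation for the pillowcase and
its affine maps. \S\ref{sec:diagrams} recalls the definition of a diagram
and transfers it to the pillowcase. \S\ref{sec:factor} factors a NET map
into an affine map and a homeomorphism, and \S\ref{sec:arcs} constructs
the arcs. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}.

\section{The pillowcase and its affine maps}\label{sec:pillow}

Let $\Gamma$ be the group of maps $x\mapsto\pm x+2\lambda$ of $\bbR^2$
with $\lambda\in\bbZ^2$. The \emph{pillowcase} is the sphere
$S=\bbR^2/\Gamma$, with quotient map $\pi\co\bbR^2\to S$. Its
\emph{corners} are the four points of $C=\pi(\bbZ^2)$. The rectangle
$R=[0,2]\times[0,1]$ is a fundamental domain for $\Gamma$. It is the
union of the squares $Q=[0,1]^2$ and $Q'=[1,2]\times[0,1]$, which $\pi$
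maps homeomorphically onto the two \emph{faces} of $S$. An arc in $S$ is
\emph{straight} if it is the one-to-one image under $\pi$ of a line
segment in $R$. Arcs and segments may be single points.

Call an affine map $L(x)=Mx+z$ \emph{integral} if $M$ and $z$ have
integer entries and $\det M>0$. In this case
$L(\pm x+2\lambda)\equiv\pm L(x)\bmod 2\bbZ^2$, so $L$ induces a
branched covering $\ol L\co S\to S$ with $\ol L\circ\pi=\pi\circ L$. The
assignment $L\mapsto\ol L$ respects composition. If $\det M=1$, then
$\ol L$ is a homeomorphism which maps $C$ onto $C$.

The following converse is well known; compare
\cite[Proposition 2.7]{fm}.

\begin{lemma}\label{lemma:affine}
Every homeomorphism $(S,C)\to(S,C)$ is isotopic rel $C$ to $\ol\Psi$ for
some $\Psi(x)=Bx+t$ with $B\in\mathrm{SL}(2,\bbZ)$ and $t\in\bbZ^2$.
\end{lemma}

\begin{proof}
The group of isotopy classes of such homeomorphisms is generated by the
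half twists about three consecutive edges of the face $\pi(Q)$; these are
the standard braid generators \cite[Theorem 4.5]{birman}. The classes of
the maps $\ol\Psi$ form a subgroup, so it suffices to realize these half
twists.

View $S$ as the cylinder $(\bbR/2\bbZ)\times[0,1]$ with each boundary
circle folded onto an edge. The shear $(x,y)\mapsto(x+y,y)$ rotates the
circle at height $y$ through $180y$ degrees, so it represents a half
twist about the top edge. Its conjugates by powers of the quarter turn
$(x,y)\mapsto(1-y,x)$ represent half twists about the other edges.
\end{proof}

\section{From pillowcase maps to diagrams}\label{sec:diagrams}

A \emph{push map} along disjoint oriented arcs in a sphere is a
homeomorphism which is supported in disjoint disk neighborhoods of the
arcs and takes the initial point of each arc to its terminal point.

As in \cite[\S3]{fpp1}, a \emph{NET map presentation diagram} records the
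following data.
\begin{enumerate}
\item An integer matrix $A=[\lambda_1,\lambda_2]$ with $\det A\ge2$. Put
$\Lambda_1=A\bbZ^2$, and let $\pi_1\co\bbR^2\to S_1$ be the quotient by
the group $\Gamma_1$ of maps $x\mapsto\pm x+2\lambda$ with
$\lambda\in\Lambda_1$. Let $F_1$ be the parallelogram spanned by
$2\lambda_1$ and $\lambda_2$.
\item A vector $b\in\{0,\lambda_1,\lambda_2,\lambda_1+\lambda_2\}$.
\item Four disjoint green arcs in $S_1$, each lifting to a line segment
in $F_1$, which run from the four points of $\pi_1(\Lambda_1)$ to points
of $\pi_1(\bbZ^2)$.
\end{enumerate}
The map defined by the diagram is $h_1\circ g$, where $g\co S_1\to S_1$
is induced by $x\mapsto Ax+b$ and $h_1$ is a push map along the green
arcs.

A linear change of coordinates moves this definition to the pillowcase.

\begin{lemma}\label{lemma:diagram}
Let $G(x)=Ax+c$ be integral with $\det A\ge2$. Let $h$ be a push map along
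four disjoint straight arcs which run from the corners of $S$ to points
of $\ol G^{\,-1}(C)$. Then $h\circ\ol G$ is conjugate to the map defined
by a diagram with matrix $A$.
\end{lemma}

\begin{proof}
Reducing $c$ modulo $2\bbZ^2$ does not change $\ol G$, so assume that
$c\in\{0,1\}^2$. Then $b=Ac$ is as in (2). The linear map $A$ conjugates
$\Gamma$ to $\Gamma_1$ and $G$ to $x\mapsto Ax+b$. Hence it induces a
homeomorphism $a\co S\to S_1$ which conjugates $\ol G$ to $g$.

We have $A(R)=F_1$ and $a(C)=\pi_1(\Lambda_1)$. Moreover
$\ol G(\pi(x))\in C$ exactly when $Ax\in\bbZ^2$. So $a$ takes the four
arcs to green arcs as in (3), and it conjugates $h$ to a push map $h_1$
along them.
\end{proof}

\section{Factoring NET maps}\label{sec:factor}

The next lemma is a form of the factorization found in
\cite[\S\S1--2]{cfpp}. We prove it directly, by recognizing a NET map as
an intermediate covering of $\pi$.

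\begin{lemma}\label{lemma:factor}
Let $f\co S\to S$ be a NET map with $P_f=C$. Then $f=\ol L\circ w$ for a
homeomorphism $w$ of $S$ and an integral affine map $L(x)=Mx+z$. We may
take $M=[m\epsilon_1,n\epsilon_2]$, where
$[\epsilon_1,\epsilon_2]\in\mathrm{SL}(2,\bbZ)$, $m\ge2$, $n\ge1$ and
$n\mid m$.
\end{lemma}

\begin{proof}
Over $S\setminus C$, both $f$ and $\pi$ are connected coverings, and
$\pi$ is regular with deck group $\Gamma$. The fundamental group of
$\bbR^2\setminus\bbZ^2$ is generated by lassos, each running once around
a small circle about a lattice point. The image of such a lasso under
$\pi$ is a lasso running twice around a corner. All lifts of this image
under $f$ are closed, because the local degrees of $f$ are 1 or 2. By the
lifting criterion, $\pi$ factors through $f$ over $S\setminus C$. So the
covering $f$ is isomorphic to
$(\bbR^2\setminus\bbZ^2)/\Gamma'\to S\setminus C$ for a subgroup
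$\Gamma'$ of index $\deg f$ in $\Gamma$. Filling in the punctures, we
obtain a homeomorphism $v\co\bbR^2/\Gamma'\to S$ such that $f\circ v$ is
the natural projection $\bbR^2/\Gamma'\to\bbR^2/\Gamma$.

The translations in $\Gamma'$ form a lattice $2\Lambda$, where $\Lambda$
has finite index in $\bbZ^2$. Since $\bbR^2/\Gamma'$ is not a torus,
$\Gamma'$ also contains a half turn $x\mapsto2z-x$ with $z\in\bbZ^2$.
Thus $\Gamma'$ consists of the translations by $2\Lambda$ and the half
turns about the points of $z+\Lambda$, and
$[\bbZ^2:\Lambda]=[\Gamma:\Gamma']\ge2$. The elementary divisor theorem
gives $\Lambda=M\bbZ^2$ for a matrix $M$ of the stated form.

The map $L(x)=Mx+z$ conjugates $\Gamma$ to $\Gamma'$. It therefore
induces a homeomorphism $\ell\co S\to\bbR^2/\Gamma'$, and
$f\circ v\circ\ell=\ol L$. Take $w=(v\circ\ell)^{-1}$, which preserves
orientation because $f$ and $\ol L$ do.
\end{proof}

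\section{Choosing the green arcs}\label{sec:arcs}

\begin{lemma}\label{lemma:arcs}
For every set $P$ of four points in $S$, there are four disjoint straight
arcs which run from the points of $C$ to the points of $P$.
\end{lemma}

\begin{proof}
Let $\kappa\co S\to Q$ flatten the pillowcase: $\kappa\circ\pi$ is the
identity on $Q$ and the reflection $(x,y)\mapsto(2-x,y)$ on $Q'$. Let
$q_1,\dots,q_4$ be the vertices of $Q$. Number the points
$p_1,\dots,p_4$ of $P$ so that, with $y_j=\kappa(p_j)$, the sum
\[
\sum_{j=1}^4|q_j-y_j|
\]
is as small as possible. For each $j$ choose a face containing $p_j$, and
let $\beta_j$ be the arc in that face which $\kappa$ maps bijectively
onto the segment $[q_j,y_j]$. It is a straight arc from $\pi(q_j)$ to
$p_j$.

Suppose that $p\in\beta_i\cap\beta_j$ with $i\ne j$, and put
$y=\kappa(p)$. Since $p_i\ne p_j$, we may assume that $p\ne p_i$. Then
$y\ne y_i$, because $\kappa$ is injective on $\beta_i$. As $y$ lies on
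both $[q_i,y_i]$ and $[q_j,y_j]$,
\begin{align*}
|q_i-y_j|+|q_j-y_i|
&\le\bigl(|q_i-y|+|y-y_j|\bigr)+\bigl(|q_j-y|+|y-y_i|\bigr)\\
&=|q_i-y_i|+|q_j-y_j|.
\end{align*}
Minimality forces equality, so $y$ lies on $[q_j,y_i]$ as well as on
$[q_i,y_i]$. Hence $q_i$ and $q_j$ both lie on the open ray from $y_i$
through $y$. The nearer of them lies strictly between $y_i$ and the
farther. This is impossible, since a vertex of $Q$ never lies strictly
between two points of $Q$.
\end{proof}

\section{Existence of NET map presentations}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be a NET map. After conjugating by a homeomorphism, we may assume
that $f$ acts on $S$ and that $P_f=C$. Write $f=\ol L\circ w$ as in
Lemma~\ref{lemma:factor}. The conjugate
\[
f_1=w\circ f\circ w^{-1}=w\circ\ol L
\]
has postcritical set $P=w(C)$. Lemma~\ref{lemma:arcs} provides disjoint
straight arcs from $C$ to $P$. Let $h$ be any push map along them.

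The homeomorphism $h^{-1}\circ w$ maps $C$ onto $C$. By
Lemma~\ref{lemma:affine} it is isotopic rel $C$ to some $\ol\Psi$, where
$\Psi$ has linear part $B\in\mathrm{SL}(2,\bbZ)$. Consequently
$\theta=h\circ\ol\Psi\circ w^{-1}$ is isotopic to the identity rel $P$.
Put $G=\Psi\circ L$ and
\[
f_2=\theta\circ f_1=h\circ\ol G.
\]
Since $\theta$ fixes $P$ pointwise, $f_1$ and $f_2$ have the same
critical points, local degrees and critical orbits. So $f_2$ is a NET map
with postcritical set $P$, and the pair $(\theta,\mathrm{id})$ is a
Thurston equivalence from $f_1$ to $f_2$.

The arcs end in $\ol G^{\,-1}(C)$, because
$\ol G(P)=\ol\Psi(f(C))\subseteq C$. Lemma~\ref{lemma:diagram} now shows
that $f_2$ is conjugate to the map defined by a diagram with matrix
\[
A=BM=[\,mB\epsilon_1,\;nB\epsilon_2\,].
\]
Its columns lie in $m\bbZ^2$ and $n\bbZ^2$ respectively, and its
determinant is $mn$. Both assertions of the theorem follow.
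\end{proof}

\noindent\textbf{Remark.}
The twisting theorem \cite[Theorem 2]{fpp1} was not used above, but it
can be read off in the same coordinates. It concerns the conjugate
$F=\ol{\mathrm{id}}\circ h_1\circ\phi$ of the map of a diagram, where
$\phi\co S\to S_1$ and $\ol{\mathrm{id}}\co S_1\to S$ are induced by
$x\mapsto Ax+b$ and by the identity. In the notation of
Lemma~\ref{lemma:diagram}, with $\tau(x)=x+c$, we have
$\phi=a\circ\ol\tau$ and $\ol{\mathrm{id}}\circ a=\ol A$. Hence
$F=\ol A\circ h\circ\ol\tau$. Applying an integer matrix $B$ of positive
determinant to the diagram replaces $A$ by $BA$ and changes neither $h$
nor $\tau$. So it replaces $F$ by $\ol B\circ F$, as that theorem
asserts.

\end{document}
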